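\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\RP{\mathbb R\mathrm P}
\def\e{\varepsilon}
\def\fin{\hfill$\square$}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{harnack}{Harnack's Theorem}
\newtheorem*{stability}{Stability Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Chains of Elliptic Discs, and New Asymptotic Bounds in Arnold's
Problems on Parabolic Curves and Godrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small {\bf Abstract.}
Arnold asked how many closed parabolic curves can lie on the graph of a real
polynomial of degree $d$, and on a surface of degree $d$ in $\RP^3$. We prove
that these two maxima are asymptotic to $\beta d^2$ and $\sigma d^3$ for some
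constants $\beta$ and $\sigma$, and that $\beta\geq 3/2$ and $\sigma\geq 2$.
The previous constructions gave $d^2$ and $d^3$. Harnack's inequality gives
$\beta\leq 2$ and $\sigma\leq 10$, and the exact constants remain unknown. We
also raise the known number of real godrons on a polynomial graph from $2d^2$
to $3d^2$, up to linear terms. The main tool is a system of chains of elliptic
discs whose natural co-orientations alternate.}

\section{Introduction}

On a generic surface in real $3$-space, the {\em parabolic curve} is the common
boundary of the {\em elliptic domain}, where the surface is locally convex, and
of the {\em hyperbolic domain}, where it is a saddle. Each parabolic point
carries one asymptotic direction. The points where this direction touches the
parabolic curve are called {\em godrons}, or cusps of Gauss. We study how
complicated this picture can be on an algebraic surface of given degree.

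Write $b(d)$ for the largest number of closed parabolic curves on the graph of a
real polynomial of degree $d$, and $s(d)$ for the same number on a surface of
degree $d$ in $\RP^3$. Problems 2000-1, 2000-2, 2001-1 and 2001-2 of Arnold's
list \cite{Arnold}, which go back to A.~Ortiz-Rodr\'{\i}guez, ask for these
numbers or at least for their growth. Harnack's inequality bounds them by
$2d^2$ and $10d^3$. The best constructions we know of are due to Bertrand and
Brugall\'e \cite{BB} and have leading terms $d^2$ and $d^3$; see \cite{GG} for a
recent account. We prove (Theorem~\ref{graphs} and Corollary~\ref{count}):
\medskip

\noindent
{\em For every $d\geq 6$, some real polynomial of degree $d$ has a graph with at
least $\frac12(3d^2-23d+54)$ closed parabolic curves, and with at least twice
that number of godrons.}
\medskip

In projective space we obtain (Theorem~\ref{surfaces}):
\medskip

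\noindent
{\em For every $d\geq 7$, some nonsingular real surface of degree $d$ has a
smooth parabolic curve with at least $d(2d^2-19d+50)$ components.}
\medskip

We also show that both problems have an asymptotic answer
(Theorem~\ref{limits}):
\medskip

\noindent
{\em The limits $\beta=\lim b(d)/d^2$ and $\sigma=\lim s(d)/d^3$ exist, and}
$$\tfrac32\leq\beta\leq 2,\qquad \beta+\tfrac12\leq\sigma\leq 10 .$$

This falls short of a complete solution, since we determine neither $\beta$ nor
$\sigma$. The ratio between the upper and the lower bound drops from $2$ to
$4/3$ for graphs, and from $10$ to $5$ for surfaces.
\medskip

The elliptic domain has a natural co-orientation \cite{UV}, so that elliptic
points with opposite co-orientations are separated by the parabolic curve. We
force the co-orientation to flip many times along each of $d-2$ lines. From
Uribe-Vargas \cite{UV} we take the idea that the godrons on a closed parabolic curve can be counted by an
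index of the asymptotic direction field. It gives two godrons on every curve
that we construct.

We also borrow some classical devices. Making one curve oscillate about another
is the method of Harnack \cite{Harnack} and Hilbert \cite{Hilbert}. Chebyshev
polynomials and polynomial pull-backs are standard ways of multiplying
geometric objects, used for nodes in \cite{Chmutov} and for limit cycles in
\cite{CL}. Stacking $d$ copies of a graph is due to Ortiz-Rodr\'{\i}guez
\cite{OR03}. Our surfaces are perturbations of the classical surfaces
$\phi(x,y)=\psi(z,w)$, for which see \cite{BS}. The point of our constructions
is that two families of parabolic curves, each of which requires almost the
whole degree, can be placed on one surface at different scales.
\medskip

Section~\ref{background} fixes the terminology and recalls the known bounds.
Section~\ref{results} contains the statements, with the short proofs.
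The three theorems are proved in section~\ref{proofs}.

\section{Parabolic curves of algebraic surfaces}\label{background}

For a smooth function $f(x,y)$ we put
$$H_f=f_{xx}f_{yy}-f_{xy}^2 .$$
A point of the graph $z=f(x,y)$ is elliptic, parabolic or hyperbolic according
as $H_f$ is positive, zero or negative. We identify the graph with the
$(x,y)$-plane. Any smooth surface in $\RP^3$ is locally a graph in an affine
chart. A change of chart multiplies $H_f$ by a positive function and preserves
the asymptotic directions.

\begin{definition*}
An {\em oval of a function} $h$ is a compact connected component of $\{h=0\}$ on
which $dh$ does not vanish. An {\em oval of a surface} is a compact connected
component of its set of parabolic points, consisting of nonsingular points of
the surface, on which $dH_f$ does not vanish in the local presentations as a
graph.
\end{definition*}

Along an oval the Hessian matrix of $f$ has rank one, and its kernel is the
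asymptotic direction.

Let $b(d)$ be the maximal number of ovals of the graph of a real polynomial of
degree at most $d$. Let $s(d)$ be the maximal number of ovals of a surface given
by a real form of degree $d$. Ovals survive small perturbations
(see \S\ref{proofs}). Hence both maxima are attained by generic objects of
degree $d$, whose parabolic curves are smooth, and they agree with the numbers
of the introduction.
\medskip

\noindent
{\bf Upper bounds}.\ ~
The polynomial $H_f$ has degree at most $2d-4$. The complex parabolic curve of a
generic surface is a smooth complete intersection of degrees $d$ and $4(d-2)$.
A real curve of genus $g$ has at most $g+1$ components, so for $d\geq3$
\begin{equation}\label{upper}
b(d)\leq(2d-5)(d-3)+1,\qquad s(d)\leq 2d(d-2)(5d-12)+2 .
\end{equation}
A generic polynomial graph has at most $(d-2)(5d-12)$ godrons
(see \cite{GO}, \S5).
\medskip

\noindent
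{\bf Earlier constructions}.\ ~
Ortiz-Rodr\'{\i}guez \cite{OR02} obtained $(d-1)(d-2)/2$ ovals and $d(d-2)$
godrons from products of $d$ affine functions. With Sottile \cite{OS} she proved
$b(4)=4$, $b(5)\geq8$ and $b(6)\geq11$. Using Viro's patchworking, Bertrand and
Brugall\'e \cite{BB} proved $b(d)\geq(d-4)^2$ and $s(d)\geq d(d-4)^2$. (One
version of their preprint states $d-2$ in place of $d-4$, which does not affect
the leading terms.) Aroca, Camacho Calder\'on and G\'omez Morales \cite{ACG}
constructed graphs with $(d-4)(2d-9)$ godrons.

We shall use the following classical examples.

\begin{harnack}[\cite{Harnack}]
For each $m\geq1$ there is a real polynomial of degree $m$ in two variables with
at least $(m-1)(m-2)/2$ ovals. For each $l\geq1$ there is a nonsingular curve of
degree $2l$ in $\RP^2$ having $3l(l-1)/2$ empty ovals that lie outside all its
other ovals.
\end{harnack}

\section{Statement of results}\label{results}

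\subsection{Chains of elliptic discs}

At an elliptic point of a graph, $f_{xx}$ and $f_{yy}$ are nonzero and have the
same sign. This sign tells on which side of its tangent plane the surface lies:
it is the natural co-orientation of \cite{UV}. Thus the curves $f_{xx}=0$ and
$f_{yy}=0$ are walls that the elliptic domain cannot cross. If one wall winds
about the other, the lenses between them receive alternating co-orientations,
and each lens can hold an elliptic disc of its own.

Here is our model. Fix $k\geq2$ and let $T$ be the Chebyshev polynomial of
degree $k$, defined by $T(\cos\theta)=\cos k\theta$. Consider the matrix
$$M(X,y)=\begin{pmatrix}T(X)-T(y)&1/4\\[2pt] 1/4&T(y)\end{pmatrix}.$$
The wall $T(y)=0$ consists of $k$ horizontal lines, and the wall $T(y)=T(X)$
crosses each of them $k$ times.

\begin{proposition}\label{chains}
The function $h=\det M$ has $k(k-1)$ ovals in the square $(-1,1)^2$. They bound
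disjoint discs, inside which $h>0$. The entry $T(X)-T(y)$ has no zero on these
closed discs.
\end{proposition}

\begin{proof}
Put $u=T(y)$ and $v=T(X)$. Then
$$h=u(v-u)-\tfrac1{16}=\tfrac14\bigl(v^2-\tfrac14\bigr)-\bigl(u-\tfrac v2\bigr)^2 .$$

Take one of the $k-1$ intervals between consecutive zeros of $T$. On it, $|T|$
rises from $0$ to $1$ and returns to $0$, and $T'$ vanishes only where $|T|=1$.
So the condition $|v|\geq\frac12$ defines a segment $I$ in this interval, and
$T'\neq0$ at the ends of $I$. Over the rest of the interval, $h<0$. For $X\in I$,
we have $h\geq0$ if and only if $u$ lies between the two numbers
$$u_\pm=\tfrac12\Bigl(v\pm\sqrt{v^2-\tfrac14}\Bigr).$$
They lie strictly between $0$ and $v$, hence in $(-1,1)$, and they coincide
only at the ends of $I$.

The points $\cos(j\pi/k)$, $0\leq j\leq k$, cut $(-1,1)$ into $k$ open intervals
$J$. Each is mapped by $T$ diffeomorphically onto $(-1,1)$. Therefore each of
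the $k(k-1)$ sets $\{h\geq0\}\cap(I\times J)$ is a closed disc, with $h>0$ in
its interior.

On the boundary of such a disc, $h_y=(v-2u)T'(y)$ vanishes only where $u=v/2$,
that is, over the ends of $I$. There $h_X=uT'(X)\neq0$. So the boundary is an
oval. Finally, $u(v-u)\geq\frac1{16}$ on the disc, whence $v-u\neq0$.
\end{proof}

The discs form $k$ horizontal chains. On each disc $M$ is semidefinite with the
sign of $T(X)$, so the co-orientation alternates along a chain. The matrix $M$
is not a Hessian matrix. We shall see that it is a limit of Hessian matrices of
polynomials of degree $k+2$, compressed in the $x$-direction.

\subsection{Godrons on an oval}

We say that an oval of the graph of $f$ {\em satisfies} $(*)$ if one of the
functions $f_{xx}$, $f_{yy}$ has no zero on it. The next statement is an
elementary form of the index count of \cite{UV}.

\begin{proposition}\label{two}
An oval satisfying $(*)$ carries at least two godrons.
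\end{proposition}

\begin{proof}
If $f_{xx}\neq0$ on the oval, the asymptotic direction is never horizontal, so
its total rotation along the oval is zero. The case $f_{yy}\neq0$ is symmetric.
The tangent line of a simple closed plane curve rotates by $\pm2\pi$. Hence the
angle between the two directions is a map of degree $\pm2$ from the oval to
$\R/\pi\mathbb Z$. It takes the value $0$ at least twice.
\end{proof}

\subsection{Graphs of polynomials}

The chains occupy only a thin strip. The next theorem says that the rest of the
plane remains available for an arbitrary curve of almost the same degree.

\begin{theorem}\label{graphs}
Let $d\geq6$, and let $C(x,y)$ be a real polynomial of degree at most $d-5$ with
$N$ ovals. There is a nonempty open set of real polynomials $f$ of degree $d$
whose graphs have the following $(d-2)(d-3)+N$ ovals, all satisfying $(*)$.
\smallskip

\noindent
$(a)$ There are $(d-2)(d-3)$ ovals bounding disjoint elliptic discs.
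\smallskip

\noindent
$(b)$ There are $N$ further ovals, arranged in the plane like those of $C$. The
discs that they bound do not meet the discs of $(a)$. If $C$ is positive
(resp.\ negative) throughout the interior of one of its ovals, then the
corresponding oval bounds an elliptic (resp.\ hyperbolic) disc.
\end{theorem}

\begin{corollary}\label{count}
For $d\geq6$,
$$b(d)\ \geq\ (d-2)(d-3)+\tfrac12(d-6)(d-7)\ =\ \tfrac12(3d^2-23d+54).$$
There are generic polynomials of degree $d$ whose graphs have at least this
number of ovals and at least $3d^2-23d+54$ godrons.
\end{corollary}

\begin{proof}
Take for $C$ Harnack's polynomial of degree $d-5$, and apply
Theorem~\ref{graphs} and Proposition~\ref{two}.
\end{proof}

Recall that a {\em hyperbonode} is a point at which both asymptotic lines have
at least $4$-point contact with the surface. Uribe-Vargas \cite{UV} proved that,
on a generic surface, a hyperbolic disc bounded by a closed parabolic curve
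contains an odd number of hyperbonodes. Such discs can be very numerous.

\begin{corollary}\label{hyperbolic}
There are generic polynomials of degree $d$ whose graphs contain
$\frac38d^2-O(d)$ disjoint hyperbolic discs bounded by ovals, each containing a
hyperbonode.
\end{corollary}

\begin{proof}
Let $2l$ be the largest even number not exceeding $d-5$, and take Harnack's
curve of degree $2l$. Its equation has the same sign inside all the
$3l(l-1)/2$ outer empty ovals, and we may assume that this sign is negative. A
generic line, taken as the line at infinity, meets at most $l$ of them. Apply
Theorem~\ref{graphs}$(b)$ to the others.
\end{proof}

\subsection{Surfaces in projective space}

Stacking $d$ copies of a graph gives $s(d)\geq d\,b(d)$ \cite{OR03}. We show
that such a stack has room for $d$ more systems of ovals, hidden near the line
at infinity common to its sheets.

\begin{theorem}\label{surfaces}
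For $d\geq4$,
$$s(d)\ \geq\ d\Bigl(b(d-1)+\tfrac12(d-4)(d-5)\Bigr).$$
For $d\geq7$ there is a nonsingular real surface of degree $d$ whose parabolic
curve is smooth, has at least $d(2d^2-19d+50)$ components, and carries at least
twice that number of godrons.
\end{theorem}

\subsection{The asymptotic constants}

\begin{theorem}\label{limits}
For all $m\geq3$ and $n\geq1$, and every $d\geq nm$,
$$b(d)\geq n^2\,b(m),\qquad s(d)\geq n^3\bigl(s(m)-4m^2\bigr).$$
The limits $\beta=\lim b(d)/d^2$ and $\sigma=\lim s(d)/d^3$ exist. Moreover
$\beta=\sup_m b(m)/m^2$, and
$$\tfrac32\leq\beta\leq2,\qquad 2\leq\beta+\tfrac12\leq\sigma\leq10 .$$
\end{theorem}

In particular, one polynomial of some degree $m$ with more than $\frac32m^2$
ovals would be enough to raise both lower bounds. The remark at the end of
\S\ref{proof1} explains why our degeneration does not provide it.
\medskip

\noindent
{\bf Problem}.\ ~Is $\beta=3/2$? Is Harnack's bound asymptotically attained,
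for graphs or for surfaces?

\section{The proofs of the theorems}\label{proofs}

{\bf Preparatory conventions and results}.\ ~
Below, convergence of functions means uniform convergence on compact sets,
together with all derivatives. Polynomials of bounded degree converge in this
sense as soon as their coefficients converge.

\begin{stability}
Let $\gamma$ be an oval of a function $h$, and let $h_t\to h$ near $\gamma$.
Then, for small $t$, the function $h_t$ has an oval $\gamma_t$, isotopic to
$\gamma$ and tending to it. The signs of $h_t$ on the two sides of $\gamma_t$
are those of $h$ on the two sides of $\gamma$.
\end{stability}

\begin{proof}
Choose a tubular neighbourhood $\gamma\times[-a,a]$ in which $h$ is the second
coordinate. For small $t$, the function $h_t$ has positive derivative along each
fibre and changes sign on it. So its zero set is the graph of a smooth function
on $\gamma$.
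\end{proof}

The lemma also applies to an oval of a surface in $\RP^3$ whose equation is
slightly perturbed. Near the oval the new surface is smoothly close to the old
one, and we take for $h$ the determinant of the shape operator for the round
metric. Condition $(*)$ is preserved by small perturbations as well.

Polynomials of degree $d\geq3$ allow us to vary the second fundamental form at
a point arbitrarily. By Sard's theorem, for a generic polynomial or surface this
form never vanishes and is transverse to the cone of degenerate forms. Its
parabolic curve is then smooth. Thus it is enough to exhibit ovals on a possibly
degenerate surface of degree at most $d$: they persist on nearby generic
surfaces of degree $d$.

\subsection{Proof of Theorem \ref{graphs}}\label{proof1}

Put $k=d-2$. After a translation, all the ovals of $C$ lie in the half-plane
$x>1$, and so do the discs they bound. Choose polynomials $U$ and $S$ with
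$$U''=T,\qquad S_{yy}=C,\qquad \deg U=d,\qquad \deg S\leq d-3,$$
and put $V=x^3S$. For $t>0$, consider the polynomial of degree at most $d$
\begin{equation}\label{family}
f=t^4\,U\!\left(\frac x{t^2}\right)+U(y)-\frac{x^2}2\,T(y)+\frac{xy}4+\frac1t\,V(x,y).
\end{equation}
Its second derivatives are
\begin{equation}\label{second}
\begin{aligned}
f_{xx}&=T(x/t^2)-T(y)+t^{-1}V_{xx},\\
f_{xy}&=\tfrac14-xT'(y)+t^{-1}V_{xy},\\
f_{yy}&=T(y)-\tfrac12x^2T''(y)+t^{-1}x^3C .
\end{aligned}
\end{equation}
We let $t\to0$ and look at two scales.
\medskip

\noindent
{\bf The thin strip}.\ ~
Substitute $x=t^2X$ in \eqref{second}. The polynomials $V_{xx}$, $V_{xy}$ and
$x^3C$ are divisible by $x$, so the three terms containing $t^{-1}$ tend to
zero. The terms $xT'(y)$ and $x^2T''(y)$ tend to zero as well. Hence
$$\begin{pmatrix}f_{xx}&f_{xy}\\ f_{xy}&f_{yy}\end{pmatrix}(t^2X,y)
\ \longrightarrow\ M(X,y),\qquad H_f(t^2X,y)\longrightarrow h(X,y).$$
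By Proposition~\ref{chains} and the Stability Lemma, for small $t$ the function
$H_f$ has $k(k-1)=(d-2)(d-3)$ ovals in the strip $|x|<t^2$, and $f_{xx}\neq0$ on
them. They bound disjoint discs. Inside these discs $H_f>0$: near the boundary
this follows from the lemma, and elsewhere from uniform convergence. This proves
$(a)$.
\medskip

\noindent
{\bf The half-plane $x>1$}.\ ~
The leading coefficient of $T$ is $2^{k-1}$. In the original coordinates,
\eqref{second} gives
$$t^{2k}f_{xx}\to2^{k-1}x^k,\qquad t f_{yy}\to x^3C,\qquad t f_{xy}\to V_{xy}.$$
Consequently
$$t^{2k+1}H_f=(t^{2k}f_{xx})(tf_{yy})-t^{2k-1}(tf_{xy})^2
\ \longrightarrow\ 2^{k-1}x^{k+3}\,C(x,y).$$
For $x>1$ the limit is a positive multiple of $C$. So, for small $t$, the
function $H_f$ has an oval close to each oval of $C$, and $f_{xx}>0$ on it.
These ovals lie in $x>1$ and are arranged like those of $C$. The assertion about
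the signs in the discs follows as in the first part. This proves $(b)$.

Fix such a value of $t$. All the properties obtained persist under small
perturbations of $f$. \fin

\begin{remark*}
These two scales cannot give a better leading term. Consider any family
$t^4P(x/t^2)+R(x,y)$, with $\deg P=d$ and $\deg R\leq d$. In the half-planes
$x\neq0$ its limiting parabolic curve is $R_{yy}=0$, which has at most
$(k-1)(k-2)/2+1$ ovals. In the thin strip the limiting Hessian is
$$h(X,y)=P''(X)\,R_{yy}(0,y)+H_R(0,y).$$
At the highest and lowest points of an oval of $h$ we have
$P'''(X)R_{yy}(0,y)=0$. The second factor is not zero there, since otherwise $h$
would vanish on a whole horizontal line meeting the oval. So these points lie on
at most $k-1$ vertical lines, with at most $2k$ of them on each line. Hence $h$
has at most $k(k-1)$ ovals, and our model attains this number.
\end{remark*}

\subsection{Proof of Theorem \ref{surfaces}}

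We use homogeneous coordinates $(x:y:z:w)$, and put
$$\phi(x,y)=\prod_{i=1}^d(x-iy),\qquad N'=\tfrac12(d-4)(d-5).$$

\noindent
{\bf The two polynomials}.\ ~
Let $f_0(x,y)$ be a polynomial of degree at most $d-1$ whose graph has $N$
ovals. By Harnack's Theorem in degree $d-3$, there is a polynomial $g_0(z,w)$ of
degree at most $d-1$ such that the function $\partial_z^2g_0$ has at least $N'$
ovals. Put
$$f=f_0+\alpha\,\phi(x,y)+\lambda\,y^{d-2},\qquad g=g_0+\alpha\,\phi(z,w).$$
For small $\alpha\neq0$ and small $\lambda$, the graph of $f$ still has $N$
ovals and the function $g_{zz}$ still has $N'$ ovals. Let
$$F(x,y,w)=w^df(x/w,\,y/w),\qquad G(z,w,r)=r^dg(z/r,\,w/r)$$
be the corresponding forms of degree $d$. Then $F(x,y,0)=\alpha\phi(x,y)$ and
$G(z,w,0)=\alpha\phi(z,w)$.

Write $a_i=\alpha\,\phi_x(i,1)$, which is not zero. Near $(x,w)=(i,0)$, the
equation $F(x,1,w)=0$ defines an analytic function $x=\zeta_i(w)$. The parameter
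$\lambda$ enters $F(x,1,w)$ through the term $\lambda w^2$, so it contributes
$-2\lambda/a_i$ to $\zeta_i''(0)$. We can therefore choose it so that
\begin{equation}\label{noflex}
\zeta_i''(0)\neq0\qquad(i=1,\dots,d).
\end{equation}

Our surface is
\begin{equation}\label{surface}
\e\,F(x,y,w)=G(z,w,\rho y).
\end{equation}
We shall choose first $\e>0$ and then $\rho>0$ sufficiently small.
\medskip

\noindent
{\bf Step 1: the $d$ sheets}.\ ~
For $\rho=0$, in the chart $w=1$, equation \eqref{surface} reads
$\e f(x,y)=\alpha\phi(z,1)$. Take a closed disc in the $(x,y)$-plane whose
interior contains the $N$ ovals of the graph of $f$. For small $\e$, the surface
has $d$ disjoint nonsingular sheets $z=z_i(x,y)$ over this disc, and
$$\frac{z_i-i}{\e}\ \longrightarrow\ \frac f{a_i}\qquad(\e\to0).$$
By the Stability Lemma each sheet has $N$ ovals. Fix such an $\e$. These $dN$
ovals persist for all small $\rho$, and they stay in a fixed compact subset of
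the chart $w\neq0$.
\medskip

\noindent
{\bf Step 2: the $d$ points at infinity}.\ ~
Now work in the chart $y=1$, near the point $(x,z,w)=(i,0,0)$. By the implicit
function theorem, the equation $\e F(x,1,w)=u$ has an analytic solution
$$x=\zeta_i(w)+u\,\eta_i(w,u),\qquad c_i:=\eta_i(0,0)=\frac1{\e a_i}\neq0 .$$
Substitute $z=\rho Z$ and $w=\rho W$. The right-hand side of \eqref{surface}
becomes $\rho^dg(Z,W)$. So, over any fixed disc of the $(Z,W)$-plane and for
small $\rho$, the surface contains, as a set of nonsingular points, the graph of
$$\xi(Z,W)=\zeta_i(\rho W)+\rho^d\,g(Z,W)\,\eta_i\bigl(\rho W,\ \rho^dg(Z,W)\bigr).$$
As $\rho\to0$,
$$\rho^{-2}\xi_{WW}\to\zeta_i''(0),\qquad
\rho^{-d}\xi_{ZZ}\to c_i\,g_{ZZ},\qquad
\rho^{-d}\xi_{ZW}\to c_i\,g_{ZW}.$$
Since $d>2$, it follows that
$$\rho^{-d-2}H_\xi=(\rho^{-d}\xi_{ZZ})(\rho^{-2}\xi_{WW})
-\rho^{d-2}(\rho^{-d}\xi_{ZW})^2\ \longrightarrow\ c_i\,\zeta_i''(0)\,g_{ZZ}.$$
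By \eqref{noflex} the constant factor is not zero. Hence, for small $\rho$, this
graph has $N'$ ovals. They satisfy $(*)$, because $\xi_{WW}\neq0$ on them.

As $\rho\to0$ these ovals shrink to the point $(i:1:0:0)$ of the plane $w=0$.
So those with different $i$ are distinct from each other and from the ovals of
Step~1. The surface \eqref{surface} thus has at least $d(N+N')$ ovals. Taking
$N=b(d-1)$ proves the first assertion.
\medskip

For $d\geq7$, take $f_0$ from Corollary~\ref{count} in degree $d-1$. Then
$$N+N'=\tfrac12(3d^2-29d+80)+\tfrac12(d^2-9d+20)=2d^2-19d+50 .$$
The $N$ ovals of the graph of $f_0$ satisfy $(*)$, and so do the ovals of
Step~1, if $\alpha$, $\lambda$, $\e$ and $\rho$ are successively chosen small
enough. A small generic perturbation makes the surface nonsingular and its
parabolic curve smooth, and it preserves all the ovals together with $(*)$. By
Proposition~\ref{two}, each of them carries at least two godrons. \fin

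\subsection{Proof of Theorem \ref{limits}}

Put $p(x)=(x-1)(x-2)\cdots(x-n)$. If $1\leq i\leq n$ and
$x=i+\delta X/p'(i)$, then
\begin{equation}\label{zoom}
\frac{p(x)}\delta\ \longrightarrow\ X\qquad(\delta\to0).
\end{equation}

\noindent
{\bf Graphs}.\ ~
Let $g$ be a polynomial of degree at most $m$ whose graph has $b(m)$ ovals. The
polynomial
$$f_\delta(x,y)=g\bigl(p(x)/\delta,\ p(y)/\delta\bigr)$$
has degree at most $nm$. Near a point $(i,j)$ with $1\leq i,j\leq n$, use the
affine coordinates $X,Y$ defined by $x=i+\delta X/p'(i)$ and
$y=j+\delta Y/p'(j)$. By \eqref{zoom}, in these coordinates $f_\delta\to g$.
Ovals do not depend on the choice of affine coordinates. So, for small $\delta$,
the graph of $f_\delta$ has $b(m)$ ovals close to each of these $n^2$ points.
This gives $b(d)\geq n^2b(m)$ for $d\geq nm$.

Take $n=\lfloor d/m\rfloor$ and let $d\to\infty$. We obtain
$$\liminf_{d\to\infty}\frac{b(d)}{d^2}\ \geq\ \frac{b(m)}{m^2}
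\qquad\mbox{for every } m.$$
Hence the limit $\beta$ exists and equals $\sup_m b(m)/m^2$. Corollary~\ref{count}
and \eqref{upper} give $\frac32\leq\beta\leq2$.
\medskip

\noindent
{\bf Surfaces}.\ ~
Take a generic surface of degree $m$ with $s(m)$ ovals. Its parabolic curve has
degree $4m(m-2)$, so a generic plane meets at most $4m^2$ of the ovals. Send this
plane to infinity, and let $\Phi(x,y,z)=0$ be the affine equation of the
surface. At least $s(m)-4m^2$ ovals are compact in $\R^3$. The polynomial
$$\Phi\bigl(p(x)/\delta,\ p(y)/\delta,\ p(z)/\delta\bigr)$$
has degree at most $nm$. By \eqref{zoom}, it converges to $\Phi$ in suitable
affine coordinates centred at each of the $n^3$ points of $\{1,\dots,n\}^3$.
For small $\delta$, its zero set therefore has at least $n^3(s(m)-4m^2)$ ovals in
$\R^3$. Homogenising it in any degree $d\geq nm$ gives the second inequality of
the theorem.

As before, it follows that
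$$\liminf_{d\to\infty}\frac{s(d)}{d^3}\ \geq\ \frac{s(m)}{m^3}-\frac4m
\qquad\mbox{for every } m\geq3 .$$
Taking the upper limit in $m$ shows that $\sigma$ exists. Finally,
Theorem~\ref{surfaces} gives $\sigma\geq\beta+\frac12$, and \eqref{upper} gives
$\sigma\leq10$. \fin

\end{document}
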